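\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\cZ}{\mathcal Z}\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}\newcommand{\cG}{\mathcal G}\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}
\newcommand{\Sym}{\operatorname{Sym}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\db}{\bar\partial}\newcommand{\gp}[1]{\langle #1\rangle}

\title{Bimeromorphic invariants defined by Lawson homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
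\tableofcontents

\begin{abstract}
Hu proved that the homologically trivial part of Lawson homology is a birational invariant of projective manifolds, for cycles of dimension one and of codimension two. We show that for one-cycles it is a bimeromorphic invariant of all compact complex manifolds. In every cycle dimension $2\le p\le n-2$, invariance fails already for K\"ahler $n$-folds. For one-cycles we then allow klt singularities and rationally connected fibrations, and compute the change of the invariant exactly, with integer coefficients and in all degrees. As an application, the cycle class map for one-cycles is an isomorphism for every klt Fano variety.
\end{abstract}

\section{Introduction}

Varieties are complex unless another field is named, and homology has integer coefficients. Let $X$ be a reduced compact complex space. Let $\cZ_p(X)$ be its group of analytic $p$-cycles, topologized as the group completion of the Barlet space of effective cycles. Its \textbf{Lawson homology} is
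$$L_pH_k(X):=\pi_{k-2p}\,\cZ_p(X),\qquad k\ge 2p .$$
For projective $X$ this is the theory of \cite{La,F}. On a manifold, a family of cycles sweeps out a homology class \cite{Al}. This defines the \textbf{cycle class map} $\Phi_{p,k}:L_pH_k(X)\to H_k(X)$, which is the map of Friedlander and Mazur when $X$ is projective \cite{FM,LF2}. We write $L_pH_k(X)_{hom}$ for its kernel. For $k=2p$ this is the \textbf{Griffiths group} of $p$-cycles.

Hu \cite{Hu} proved that $L_1H_k(X)_{hom}$ and $L_{n-2}H_k(X)_{hom}$ are birational invariants of smooth projective $n$-folds. Our first result removes projectivity and determines the cycle dimensions in which this can be done.

\begin{Th}\label{A}
A bimeromorphic map $X\dashrightarrow X'$ of compact complex manifolds of dimension $n$ induces isomorphisms
$$L_1H_k(X)_{hom}\cong L_1H_k(X')_{hom}\qquad\text{for all }k\ge2 .$$
The same holds for $p$-cycles with $p=0,n-1,n$. For every $p$ with $2\le p\le n-2$, there are bimeromorphic compact K\"ahler $n$-folds whose groups $L_pH_{2p}(-)_{hom}$ have different finite ranks.
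\end{Th}

For one-cycles we can also weaken smoothness and birationality. In Section 3 we construct, for every compact complex space, a natural exact sequence
\begin{equation}\label{les}
\cdots\to L_1H_k(X)\xrightarrow{\Phi_{1,k}}H_k(X)\to \cK_k(X)\to L_1H_{k-1}(X)\to\cdots ,
\end{equation}
where $L_1H_k=0$ for $k<2$. A normal irreducible space is \emph{of klt type} if $(X,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$. A proper map is \emph{projective} if it has a relatively ample line bundle. The main result is the following.

\begin{Th}\label{B}
Let $f:X\to Y$ be a surjective holomorphic map between compact complex spaces of klt type. Assume that $f$ is bimeromorphic, or that $f$ is projective with rationally connected general fibre. Then $f_*:\cK_k(X)\to\cK_k(Y)$ is an isomorphism for all $k$. For every $k\ge2$ there is an exact sequence
$$0\to\frac{H_{k+1}(Y)}{f_*H_{k+1}(X)+\operatorname{im}\Phi_{1,k+1}}\to L_1H_k(X)_{hom}\xrightarrow{f_*}L_1H_k(Y)_{hom}\to0 .$$
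\end{Th}

\begin{Cor}\label{C1}
For compact complex spaces of klt type, $\cK_*(X)$ is a bimeromorphic invariant, and so is $L_1H_k(X)_{hom}$ modulo finitely generated groups. For spaces with quotient singularities, $L_1H_k(X)_{hom}\otimes\Q$ is a bimeromorphic invariant.
\end{Cor}

\begin{Cor}\label{C2}
Let $X$ be a rationally connected projective variety of klt type, for example a klt Fano variety. Then $\Phi_{1,k}:L_1H_k(X)\to H_k(X)$ is an isomorphism for all $k\ge2$.
\end{Cor}

\begin{Rem}
One cannot replace klt by log canonical. Let $Y$ be the projective cone over a very general quintic threefold $Q$. Then $L_1H_2(Y)=\Z$ by the suspension theorem \cite{La}. The blowup of the vertex is a $\PP^1$-bundle over $Q$, so its Griffiths group of one-cycles has infinite rank \cite{Cl}.

The left-hand term in Theorem \ref{B} can be nonzero for bimeromorphic $f$. Contract two disjoint lines of $Q$, with normal bundle $\cO(-1)^2$, to ordinary double points. This kills their difference, which is nonzero in the Griffiths group \cite{Gr}.
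\end{Rem}

\begin{Rem}
Theorem \ref{A} concerns all degrees $k$ at once. We do not decide whether an individual group $L_pH_k(X)_{hom}$, with $2\le p\le n-3$ and $k$ large, is a birational invariant of projective manifolds. Suslin's conjecture predicts that it is.
\end{Rem}

Both theorems rest on a criterion with no hypothesis on singularities.

\begin{Th}[Reduction to curves]\label{D}
Let $f:X\to Y$ be a projective morphism of compact complex spaces. Suppose that $f_*:\cK_*(f^{-1}W)\to\cK_*(W)$ is an isomorphism for every closed analytic $W\subset Y$ of dimension at most one. Then so is $f_*:\cK_*(X)\to\cK_*(Y)$.
\end{Th}

The closest earlier results concern algebraic varieties. Hu and Li \cite{HL} reproved Hu's theorem by correspondences. Tian \cite{Ti} formulated the analogue of Theorem \ref{B} for Kato homology. He reduced it to smooth fibrations by the minimal model program, and in degrees at most two he reduced it further to the case where $Y$ is a point. He obtained it unconditionally for fibrations of total dimension at most three and for resolutions of klt varieties of dimension at most four.

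For smooth projective rationally connected $X$, Hu and Wu \cite{HW1} proved that $\Phi_{1,2}$ is bijective and that $\Phi_{1,3}$ and $\Phi_{1,4}$ are surjective; see also Tian and Xu \cite{TX}. Higher degrees, for smooth projective varieties that are rationally connected or separably rationally connected in codimension one, are the subject of \cite{HW2}. We claim no priority for the smooth projective cases of Theorem \ref{B}. Our contribution is the criterion and the treatment of singular and non-algebraic spaces. To keep the paper self-contained, we prove the smooth projective statements that we use.

The main tools for Theorems \ref{A} and \ref{D} are the Dold--Thom theorem, proper descent and the projective bundle theorem of Friedlander and Gabber. These two theorems do not depend on Sections 4 and 5. Theorem \ref{B} also uses grafting of rational curves, the minimal model program and Artin approximation.

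\section{Basic material on cycle spaces}

Let $\cC(M)$ be the Barlet space of nonzero compact effective one-cycles on a complex space $M$. We use the following standard facts \cite{Ba,BM}. It is a complex space, addition is proper and holomorphic, and push-forward of cycles is continuous. The cycles supported in a closed analytic subset form a closed analytic subset. On the cycles supported in a fixed compact set, the volume for a Hermitian metric is continuous, proper and bounded away from zero.

A \emph{cycle system} is a closed subanalytic set $P\subset\cC(M)$ whose members are supported in a fixed compact set, and which contains every nonzero subcycle of each member. The group $\gp P$ generated by $P$ is free on the irreducible curves in $P$. Give it the quotient topology from the Dold--Thom group $\Z[P]$. It is then the direct limit of the compact Hausdorff sets of differences of effective cycles of bounded volume. If $Q\subset P$ are cycle systems, $\gp Q$ is a closed subgroup of $\gp P$.

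Let $L(P)$ be the chain complex of the simplicial abelian group $\operatorname{Sing}\gp P$. Its homology is $\pi_*\gp P$, and there is a natural map $S_*(P)\to L(P)$ from singular chains. For compact $X$ we put $L(X)=L(\cC(X))$.

\begin{Lemma}\label{filt}
Let $Q\subset P$ be cycle systems.

{\rm(a)} Suppose that $P=Q\cup B$, where $B$ is compact and subanalytic and all proper nonzero subcycles of its members lie in $Q$. Put $A=B\cap\gp Q$. Then $S_*(B,A)\to L(P)/L(Q)$ is a quasi-isomorphism.

{\rm(b)} In general there is a chain $Q=P_0\subset P_1\subset\cdots$ of such extensions with $L(P)=\varinjlim L(P_m)$. The homology of $L(P)/L(Q)$ is $\pi_*(\gp P/\gp Q)$.
\end{Lemma}

\begin{proof}
(a) The set $A$ consists of the members of $B$ which lie in $Q$ or are sums of two nonzero effective cycles. It is closed and subanalytic, so $(B,A)$ is a polyhedral pair. The map $\Z[B]/\Z[A]\to\gp P/\gp Q$ is a continuous bijection. It is a homeomorphism because each compact set defining the topology of the target is the image of a compact set. By \cite{DT}, $\Z[B]\to\Z[B]/\Z[A]$ has local sections, and its target has homotopy groups $H_*(B,A)$. Hence $\gp P\to\gp P/\gp Q$ is a principal bundle, and (a) follows.

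(b) Let $2\epsilon>0$ be a lower bound for the volume on $P$. Choose compact subanalytic $B_m\subset P$ with $\{\vol\le m\epsilon\}\subset B_m\subset\{\vol<(m+1)\epsilon\}$, and put $P_m=Q\cup B_m$. Every compact subset of $\gp P$ lies in some $\gp{P_m}$. The local sections from (a) also make $\gp{P_m}/\gp Q\to\gp{P_m}/\gp{P_{m-1}}$ a principal bundle. Apply the five lemma and pass to the limit.
\end{proof}

A complex is \emph{$c$-connected} if its homology vanishes in degrees at most $c$.

Fix a compact complex space $Y$ and a commutative cube, of any dimension, of the following kind. Each vertex is a space $M$, projective over $Y$, with a complex analytic cycle system $P$. Each edge is a holomorphic map over $Y$ whose push-forward respects the groups $\gp P$. For closed analytic $W\subset Y$, let $P_W$ consist of the members of $P$ supported over $W$. Let $\cG(W)$ be the iterated mapping cone of the cube of complexes $L(P_W)$. Define $\cG^v$ in the same way from the \emph{vertical} systems $\bigcup_{y\in Y}P_{\{y\}}$.

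Suppose that $W_s$, $s\in\Sigma$, are the fibres of a closed analytic subset of $\Sigma\times Y$, and that $\dim W_s\le1$. For compact subanalytic $T\subset\Sigma$, put
$$P[T]=\{\gamma\times\{s\}: s\in T,\ \gamma\in P_{W_s}\}\subset\cC(M\times\Sigma),$$
and let $\cG[T]$ be the corresponding iterated cone. The next lemma is in the spirit of the recognition principle of Friedlander and Walker \cite{FW}.

\begin{Lemma}\label{fam}
If every $\cG(W_s)$ is $c$-connected, then so is $\cG[T]$.
\end{Lemma}

\begin{proof}
By Lemma \ref{filt}, $T\mapsto\cG[T]$ satisfies excision and Mayer--Vietoris. So we may assume that $T$ lies in a small open set $U\subset\Sigma$. A proper map with fibres of dimension at most one is locally projective. We may therefore choose relatively ample line bundles on the families $M\times_YW_s$, $s\in U$. Multiply each by the pull-backs of those at all later vertices of the cube. Then push-forward does not increase degrees.

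Let $P_d[T]$ and $\cG_d[T]$ be formed from the cycles of degree at most $d$, so that $\cG[T]=\varinjlim\cG_d[T]$. Lemma \ref{filt}(a) applies to $P_{d-1}[T]\subset P_d[T]$. The resulting pair is the restriction to $T$ of a complex analytic pair $(B_d,A_d)$ which is proper over $U$. In particular $H_*\cG_d[T]$ is finitely generated.

We argue by induction on the dimension of a closed analytic set $Z\subset U$ containing $T$. By Mayer--Vietoris we may take $Z$ irreducible. By generic topological triviality \cite{Ve}, there is a nowhere dense closed analytic $Z_d\subset Z$ off which $Z$ is smooth and all the pairs $(B_e,A_e)$, $e\le d$, are locally trivial bundles. This has two consequences, both natural in $e\le d$.

(i) For an embedded subanalytic arc $I\subset Z\setminus Z_d$ and $s\in I$, the map $\cG_e[s]\to\cG_e[I]$ is a quasi-isomorphism.

(ii) Let $\sigma$ be a subanalytic $j$-simplex with interior in $Z\setminus Z_d$ and barycentre $s$. Then
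$$H_i(\cG_e[\sigma]/\cG_e[\partial\sigma])\cong H_{i-j}\cG_e[s].$$
Indeed, a trivial bundle over a half-open cell has no Borel--Moore homology. Bisecting an open cell therefore identifies its relative complex with that of the bisecting cell, shifted by one.

Let $\xi\in H_i\cG_{d_0}[T]$ with $i\le c$, and put $N=\dim T+1$. By Baire's theorem there is $s\in Z\setminus\bigcup_dZ_d$. By hypothesis and finite generation, there are $d_0<d_1<\dots<d_N$ such that each $\cG_{d_l}[s]\to\cG_{d_{l+1}}[s]$ is zero on homology in degrees at most $c$. By (i), the same holds at every point of the connected manifold $Z\setminus Z_{d_N}$.

Triangulate $T$ with $T'=T\cap Z_{d_N}$ as a subcomplex. By (ii), each passage from $d_l$ to $d_{l+1}$ moves $\xi$ one step down the filtration by relative skeleta. The image of $\xi$ in $H_i\cG[T]$ thus comes from $H_i\cG[T']$, which vanishes by induction.
\end{proof}

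\begin{Th}\label{crit}
{\rm(a)} If $\cG(\{y\})$ is $c$-connected for all $y\in Y$, then so is $\cG^v$.

{\rm(b)} If $\cG(W)$ is $c$-connected whenever $\dim W\le1$, then so is $\cG(Y)$.
\end{Th}

\begin{proof}
For (a), apply Lemma \ref{fam} with $T=\Sigma=Y$ and $W_y=\{y\}$.

For (b), let $\Sigma=\cC(Y)\sqcup Y$ and let $W_s$ be the support of $s$. On $\Sigma^{j+1}$ use the family $W_{s_0}\cap\dots\cap W_{s_j}$. For compact subanalytic $S\subset\Sigma$, the projections make $j\mapsto L(P[S^{j+1}])$ a semi-simplicial complex augmented to $L(P)$. We claim that
$$\varinjlim_S\operatorname{Tot}L(P[S^{\bullet+1}])\longrightarrow L(P)$$
is a quasi-isomorphism. Then (b) follows, since each $\cG[S^{j+1}]$ is $c$-connected by Lemma \ref{fam}.

By Lemma \ref{filt}, it suffices to prove the claim with $L(P)$ replaced by $S_*(B,A)$, for a pair as in that lemma. An irreducible curve lies over a point or over the support of its push-forward. Since $B$ is compact, the image $B'$ of $B[S]\to B$ contains $B\setminus A$ for all large $S$. The spaces $B[S^{j+1}]$ are the fibre powers of $B[S]$ over $B'$, and similarly for $A$. Cohomological descent for proper surjections \cite[5.3]{De}, with coefficients in $\Q/\Z$, shows that the total complex computes $H_*(B',B'\cap A)=H_*(B,A)$.
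\end{proof}

\section{Lawson homology for analytic blowups}

For a compact complex space $X$, the cycles contained in slices $X\times\{z\}$ form a cycle system $\cC(X)\times\PP^1$ on $X\times\PP^1$. Define
$$\cK(X)=L(X\times\PP^1)/L(\cC(X)\times\PP^1),\qquad \cK_k(X)=H_k\cK(X).$$
Theorem \ref{D} is now a special case of Theorem \ref{crit}(b). When $X$ is projective over $Y$, we write $L^v(X)$ and $\cK^v(X)$ for the complexes formed from cycles vertical over $Y$.

We use two results about quasi-projective algebraic sets, possibly singular. The first is the localization theorem \cite{LF1}: the complex $L(\bar U)/L(\bar U\setminus U)$ does not depend, up to natural quasi-isomorphism, on the projective closure $\bar U$ of $U$. The second is the projective bundle theorem \cite[Prop.~2.5]{FG}:
$$L_1H_k(U\times\PP^r)\cong L_1H_k(U)\oplus\bigoplus_{j=1}^{r}H^{BM}_{k-2j}(U),$$
where the summands are given by products with linear subspaces, compatibly with $\Phi$.

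\begin{Prop}\label{tri}
There is a natural exact triangle $L(X)[2]\to S_*(X)\to\cK(X)$. When $X$ is projective over $Y$, there is a compatible triangle $L^v(X)[2]\to S_*(X)\to\cK^v(X)$.
\end{Prop}

\begin{proof}
Put $\bar L(X)=L(X\times\PP^1)/L(X\times\{\infty\})$. The lines $\{x\}\times\PP^1$ form a cycle system generating $\Z[X]$, and they give a map $S_*(X)\to\bar L(X)$. It is a quasi-isomorphism for projective $X$, by the projective bundle theorem. Compact spaces of dimension at most one are projective. So Theorem \ref{crit}(b), with base $X$, shows that it is always a quasi-isomorphism.

The shuffle product gives a map $L(X)\otimes S_*(\PP^1)\to L(\cC(X)\times\PP^1)$. It is a quasi-isomorphism by Lemma \ref{filt} and the K\"unneth formula. Hence $\cK(X)$ is quasi-isomorphic to the cone of
$$L(X)[2]\xrightarrow{\ \times[\PP^1]\ }\bar L(X)\xleftarrow{\ \sim\ }S_*(X).$$
The vertical version is proved in the same way, using Theorem \ref{crit}(a).
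\end{proof}

This gives the sequence \eqref{les}. For projective $X$, its first map is the cycle class map as described in \cite{FG}. For a manifold it is the sweeping map $\Psi$. Indeed, for $\alpha\in L_1H_k(X)$ the family $\alpha\times[\PP^1]$ sweeps out $\Psi(\alpha)\times[\PP^1]$, while the family of lines over $\beta\in H_k(X)$ sweeps out $\beta\times[\PP^1]$.

\begin{Th}[Blowup formula]\label{blow}
Let $\sigma:\tilde X\to X$ be the blowup of a compact complex manifold along a submanifold $Z$ of codimension $r$. Then $\sigma_*:\cK_*(\tilde X)\cong\cK_*(X)$, and for $k\ge2$
$$L_1H_k(\tilde X)\cong L_1H_k(X)\oplus\bigoplus_{j=1}^{r-1}H_{k-2j}(Z).$$
\end{Th}

\begin{proof}
For quasi-projective $U$, put $\cK(U)=\cK(\bar U)/\cK(\bar U\setminus U)$. This is independent of $\bar U$ by Proposition \ref{tri} and localization. The projective bundle theorem gives $\cK_*(U\times\PP^m)\cong\cK_*(U)$.

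If $W\subset X$ has dimension at most one, then $\sigma^{-1}W\to W$ is algebraic. Over the pieces of a stratification it is a trivial projective bundle. So Theorem \ref{D} gives the first assertion. Since $\sigma_*$ is surjective on singular homology, \eqref{les} identifies $L_1H_k(\tilde X)$ with the fibre product $L_1H_k(X)\times_{H_k(X)}H_k(\tilde X)$. Now use the blowup formula in singular homology.
\end{proof}

\section{Lawson homology for rationally connected manifolds}

The goal of this section is the following statement, together with Lemma \ref{sym}, which is used again in Section 5.

\begin{Th}\label{abs}
If $X$ is smooth, projective and rationally connected, then $\cK_0(X)=\Z$ and $\cK_k(X)=0$ for $k>0$.
\end{Th}

We use spaces of rational maps, in the spirit of Gaitsgory \cite{Ga}. The correction of smooth maps by grafting rational curves goes back to Donaldson \cite{Do}, following Taubes, and to Gournay \cite{Go}. Hu and Wu \cite{HW1,HW2} applied it to Lawson homology.

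\subsection{Spaces of multisections}

Let $F=\C(C)$ be the function field of a smooth projective curve. Let $V$ be a projective $F$-scheme with a projective model $M\to C$. Denote by $\cZ(V)$ the quotient of $\cZ_1(M)$ by the group generated by the vertical curves. This is the group of zero-cycles of $V$. Let $\cZ(V)^0$ be its subgroup of degree zero and $\cE(V)$ its submonoid of effective cycles. The set $V(F)$ is topologized as the part of $\cE(V)$ of degree one. By Lemma \ref{filt},
$$\cK_*(X)=\pi_*\cZ(X_{\C(z)}).$$

The \emph{height} of an effective cycle is the degree of its closure in $M$. The sets of height at most $e$ are quotients of Chow varieties by closed semialgebraic relations. So they are compact semialgebraic sets \cite[Ch.~10]{vdD}, and $\cE(V)$ is their direct limit. A sequence of bounded height converges to $a$ if and only if each subsequence has a subsequence whose fibres converge to those of $a$ over all but finitely many points of $C$.

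It follows that the topology does not depend on $M$. Morphisms, also those defined only on an open subset, induce continuous maps, and so does finite extension of $F$. The bijections $\cE(V)=\coprod_d(\Sym^dV)(F)$ and $(R_{F/F_0}V)(F_0)=V(F)$ are homeomorphisms, and $V\mapsto V(F)$ preserves products. Here $R$ denotes Weil restriction.

The filtration by height makes $\cE(V)$ a tractable monoid in the sense of \cite[\S1]{FG}. For such a monoid the naive group completion is a homotopy-theoretic one. Thus
\begin{equation}\label{gc}
H_*(\cZ(V))=H_*(\cE(V))[\pi_0\cE(V)^{-1}].
\end{equation}

\begin{Lemma}\label{sym}
Let $V$ be smooth and projective over $F$, and let $\tilde S\to\Sym^dV$ be a projective resolution. Then $H_*(\tilde S(F))\cong H_*((\Sym^dV)(F))$.
\end{Lemma}

\begin{proof}
Call a space acyclic if it has the homology of a point. We begin with two observations.

(i) Let $h:V_1\to V_2$ be a morphism of projective $F$-schemes and $B\subset V_2$ a closed subset. If $h^{-1}(y)(F)$ is acyclic for all $y\in V_2(F)\setminus B(F)$, then
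$$H_*(V_1(F),(h^{-1}B)(F))\cong H_*(V_2(F),B(F)).$$
Indeed, the cycles of degree at most one over $C$, modulo those of degree zero, generate $\Z[V_i(F)]$. Apply Theorem \ref{crit}(b) to these systems, with a model of $V_2$ as base.

(ii) The space $(\Sym^d\PP^n)(F)$ is acyclic. Let $\mathcal L$ be a line bundle on $C$. In $H^0(\mathcal L)^{n+1}$, the linear forms vanishing at a given closed point of $\PP^n_F$ have codimension at least $h^0(\mathcal L)$. Cycles of bounded height form a finite-dimensional family. So for $\mathcal L$ ample enough, one hyperplane misses them all. Scalar multiplication in its complement contracts them to a point.

By (i), (ii) and weak factorization \cite{AKMW}, smooth projective rational varieties have acyclic spaces of $F$-points. For the same reason, the following property of an $F$-point $y$ of a variety does not depend on the choice of a projective resolution: the space of $F$-points of the fibre over $y$ is acyclic. Call such a point \emph{good}. Goodness depends only on a pointed \'etale neighbourhood. By (i), it suffices to show that every $y\in(\Sym^dV)(F)$ is good. We use induction on $d$, for all $F$ and $V$ at once.

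Write $y=\sum e_iP_i$, where the $P_i$ are distinct closed points with residue fields $F_i$. Then $\prod_iR_{F_i/F}\Sym^{e_i}V_{F_i}\to\Sym^dV$ is \'etale at the point $(e_iP_i)_i$. Resolving each factor shows that $y$ is good if all $e_i<d$. There remains $y=dP$ with $P\in V(F)$. Using \'etale coordinates, we may take $V=\PP^n$.

Choose $\tilde S$ equivariant under $PGL_{n+1}$. Let $B\cong\PP^n$ be the small diagonal and $\tilde B$ its preimage. The variety $\tilde S$ is rational \cite{Ma}, so (i) and (ii) show that $\tilde B(F)$ is acyclic. Any compact subset of $\tilde B(F)$ lies over an affine chart of $B$ containing $y$. Over such a chart, translations retract $\tilde B$ onto its fibre $\tilde B_y$. Hence $\tilde B_y(F)$ is nonempty, and its homology injects into that of $\tilde B(F)$. So $y$ is good.
\end{proof}

\subsection{Grafting}

Let $Y\subset\PP^N$ be smooth, projective and rationally connected, with a base point $y_0$. It is simply connected, and a very free rational curve passes through each of its points \cite[IV.3]{Ko}, \cite[Ch.~4]{Db}.

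A \emph{family} over a compact polyhedron $T$ is a collection of smooth maps $u_t:\PP^1\to Y$, $t\in T$, which near each point of $T\times\PP^1$ has one of the following two properties.
\begin{itemize}
\item It is \emph{regular}: $u$ and all its derivatives in $z,\bar z$ are jointly continuous.
\item It is \emph{meromorphic}: $u_t=[f_t]$ off the zeros of $f_t$, where $f$ is a jointly continuous map to $\C^{N+1}$ and each $f_t$ is holomorphic on a disc and not identically zero.
\end{itemize}
The non-regular points form a closed set $\Sigma$ with finite fibres over $T$. A \emph{homotopy} is a family over $T\times[0,1]$.

A family of holomorphic maps is given, locally on $T$, by a continuous vector of polynomials of bounded degree. To see this near $t_0$, put a regular point at $\infty$ and choose a linear form $\ell$ that does not vanish at $u_{t_0}(\infty)$. The zeros of $\ell$ on local lifts of $u_t$ define a continuous family of monic polynomials $g_t$. The required vector is $g_tu_t/\ell(u_t)$. In particular such a family defines a continuous map $T\to Y(\C(z))$.

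\begin{Lemma}\label{graft}
Every family $u$ is homotopic to a family of holomorphic maps, by a homotopy that is stationary at each $t$ for which $u_t$ is holomorphic. If $u=y_0$ near $T\times\{\infty\}$, the homotopy can be taken regular near $\infty$, with value $y_0$ at $\infty$.
\end{Lemma}

\begin{proof}
\textbf{Step 1: deformations of $u$.} We construct a regular map $\mathbf f=(f^1,\dots,f^m)$ on $T\times\PP^1$, with each $f^i_t(z)$ in the line $u_t(z)\subset\C^{N+1}$. Its zero set $Z$ will have finite fibres over $T$, and $\mathbf f$ will be holomorphic in $z$ near $Z$.

Given a closed set with finite fibres over $T$, every point has arbitrarily small bump functions $\chi(t)\beta(z)$ that are locally constant in $z$ near that set. Cover $\Sigma$ by finitely many such bumps, adapted to $\Sigma$, and multiply them by the local meromorphic lifts. The products are holomorphic near a compact neighbourhood $\Sigma'$ of $\Sigma$, in which their common zero set $Z_1$ has finite fibres. Cover the closure of the complement of $\Sigma'$ by bumps adapted to $Z_1$, multiplied by nonvanishing local lifts. Take the lift holomorphic at points of $Z_1$, and take the support disjoint from $Z_1$ at other points. All these products together form $\mathbf f$. If $u=y_0$ near $T\times\{\infty\}$, we keep $\Sigma'$ away from that set.

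The map $\mathbf f$ takes values in the affine cone over $Y\times\PP^{m-1}$. Choose $q$ algebraic vector fields on this cone which vanish at the vertex and span the tangent space elsewhere. For small $\eta\in\C^q$, apply their flows to $\mathbf f_t(z)$ in succession, for times $\eta_1,\dots,\eta_q$, and project to $Y$. This gives a map $E(t,z,\eta)$, defined off $Z$ and holomorphic in $\eta$, with $E(t,z,0)=u_t(z)$.

The partial derivative $\db_zE$ is supported over a compact set $\Omega$ disjoint from $Z$. Fix a compact neighbourhood $\Omega'$ of $\Omega$, also disjoint from $Z$. Near $\Omega'$, and for $\eta$ in a small ball, $\partial_\eta E$ is surjective. Let $R$ be its orthogonal right inverse.

\textbf{Step 2: rational curves.} A very free curve $r$ has $H^1(r^*T_Y(-2))=0$. So its deformations realize, submersively, all nearby $1$-jets at $0$. We obtain finitely many holomorphic maps $s_\alpha:O_\alpha\times\PP^1\to Y$, with $O_\alpha\subset Y$ open and $s_\alpha(y,0)=y$, such that the fields $\xi_\alpha=\partial_ws_\alpha(\cdot,0)$ span $T_Y$ everywhere. By a partition of unity, there are smooth $(1,0)$-forms $\lambda_\alpha$, compactly supported in $O_\alpha$, with $\sum\xi_\alpha\otimes\lambda_\alpha=\mathrm{id}$.

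Let $O'_\alpha\subset O_\alpha$ be a compact neighbourhood of the support of $\lambda_\alpha$. Near $O'_\alpha$ and for small $w$, put $\Xi_\alpha=(\partial_ys_\alpha)^{-1}\partial_ws_\alpha$. Then $\Xi_\alpha(\cdot,0)=\xi_\alpha$.

\textbf{Step 3: the equation.} Divide $\PP^1$ into cells $Q_j$ of diameter $O(\epsilon)$. On each cell use a coordinate $\zeta\in\{z,1/z\}$ with $|\zeta|\le2$. Arrange that $Q_j$ contains disjoint closed discs $\Delta_{j\alpha}$ of radius $\epsilon$, one for each $\alpha$, none containing $\infty$. Let $p_{j\alpha}$ be the centre of $\Delta_{j\alpha}$. Let $\beta_{j\alpha}$ be a fixed bump function rescaled to this disc, equal to $1$ near $p_{j\alpha}$.

Fix $t$, and let $\eta$ range over a small closed ball $\mathcal B$, independent of $t$ and $\epsilon$, in the H\"older space $C^{1/2}(\PP^1,\C^q)$. Put
$$v(z)=E(t,z,\eta(z)),\qquad \mu_\alpha(z)=\lambda_\alpha\big((\db_zE)(t,z,\eta(z))\big),$$
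$$w_\alpha=\sum_j\frac{a_{j\alpha}\beta_{j\alpha}}{\zeta-p_{j\alpha}},\qquad \nu_\alpha=\mu_\alpha+\db w_\alpha .$$
Here $\db w_\alpha$ is computed off the poles, and the constants $a_{j\alpha}$ are determined by
\begin{equation}\label{mean}
\int_{Q_j}\nu_\alpha\wedge d\zeta=0\qquad\text{for all }j .
\end{equation}
By Cauchy's formula, $a_{j\alpha}$ is a universal constant times $\int_{Q_j}\mu_\alpha\wedge d\zeta$. Thus $a_{j\alpha}=O(\epsilon^2)$ and $\nu_\alpha=O(1)$, and $w_\alpha=O(\epsilon)$ on the support of $\db w_\alpha$. The Lipschitz constants of these quantities in $\eta$, for the supremum norm, obey the same bounds. For small $\epsilon$, if $a_{j\alpha}\ne0$ then $\{t\}\times Q_j\subset\Omega'$ and $v(Q_j)\subset O'_\alpha$.

Define $\phi=s_\alpha(v,w_\alpha)$ on the discs with $a_{j\alpha}\neq0$, and $\phi=v$ elsewhere. By the chain rule, $\phi$ is holomorphic if $\db v=-\sum\Xi_\alpha(v,w_\alpha)\db w_\alpha$. Since $\db v=\partial_\eta E\cdot\db\eta+\sum\xi_\alpha(v)\mu_\alpha$, it suffices to solve
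$$\db\eta=G(\eta):=-R\sum_\alpha\big(\Xi_\alpha(v,w_\alpha)\db w_\alpha+\xi_\alpha(v)\mu_\alpha\big).$$

\textbf{Step 4: the solution.} Let $\Pi$ be the inverse of $\db$ on $\PP^1$, normalized to vanish at $\infty$. It is a compact operator $L^5\to C^{1/2}$. If $b$ is bounded in $C^{1/2}$, and $\nu$ is bounded and satisfies \eqref{mean}, then $b\nu\to0$ weakly in $L^5$ as $\epsilon\to0$. Therefore
$$\|\Pi(b\nu)\|_{C^{1/2}}\le\delta(\epsilon)\,\|b\|_{C^{1/2}}\|\nu\|_\infty,\qquad\delta(\epsilon)\to0 .$$

Write $G(\eta)=-\sum b_\alpha(\eta)\nu_\alpha(\eta)+G_1(\eta)$. Here $b_\alpha$ is $R\,\xi_\alpha(v)$, multiplied by fixed cutoffs equal to $1$ on $\Omega'$ and $O'_\alpha$. The maps $b_\alpha:\mathcal B\to C^{1/2}$ are bounded and Lipschitz, uniformly in $t$. The size and the Lipschitz constant of $G_1:\mathcal B\to L^\infty$ are $O(\epsilon)$. Differences $\nu_\alpha(\eta)-\nu_\alpha(\eta')$ also satisfy \eqref{mean}. Hence, for small $\epsilon$, $\Pi G$ is a contraction of $\mathcal B$ into itself, uniformly in $t$.

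Its fixed point $\eta_t$ is continuous in $t$, and regular by elliptic regularity. It is holomorphic near $Z$, where $G$ vanishes. If $u_t$ is holomorphic, then $G(0)=0$, so $\eta_t=0$ and all $a_{j\alpha}$ vanish.

The required homotopy is $E(t,z,\tau\eta_t(z))$, $0\le\tau\le1$, followed by $s_\alpha(v,\tau w_\alpha)$, $0\le\tau\le1$. Near $Z$, a column of the deformed matrix $\mathbf f$ shows that it is meromorphic. Near $p_{j\alpha}$ the map $v$ is holomorphic, and $s_\alpha(y,\cdot)$ is given by homogeneous polynomials depending holomorphically on $y$. Evaluating them at $(\zeta-p_{j\alpha},\tau a_{j\alpha})$ shows that the second part is meromorphic there. Elsewhere the homotopy is regular. The assertion at $\infty$ holds because $\eta_t(\infty)=0$.
\end{proof}

\begin{Lemma}\label{soft}
Every family is homotopic to the constant family $y_0$.
\end{Lemma}

\begin{proof}
A family is \emph{supported} in an open set $U\subset\PP^1$ if it equals $y_0$ near $T\times(\PP^1\setminus U)$. Call $U$ \emph{soft} if every such family has a null-homotopy supported in $U$. Softness is preserved by biholomorphisms and finite disjoint unions. If a family is given near a closed subset of a compact polyhedron and is supported in a soft set, then it extends over the polyhedron with the same support: use a null-homotopy and a cutoff function in the parameter.

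\textbf{Case A: the unit disc.} Lemma \ref{graft} deforms $u$ to holomorphic maps $\phi_t$, regular at $\infty$ with value $y_0$. Continue with $\phi_t(z/\delta)$ as $\delta$ goes from $1$ to $0$. This is a homotopy to $y_0$. Indeed, if $f_t$ is the local polynomial lift constructed above, of degree $e$, then $\delta^ef_t(z/\delta)$ is a lift which is nonzero at $\delta=0$.

The whole null-homotopy is regular at $\infty$ with value $y_0$. Cutting it off in a chart centred at $y_0$ makes it supported in some disc $|z|<r$. First deform $u(z)$ to $u(rz)$, and then use this null-homotopy rescaled by $r$.

\textbf{Case B: a round annulus $U$.} For each $t$, choose a radial segment across $U$ that misses $\Sigma_t$. Since $Y$ is simply connected, $u$ is null-homotopic on a thin band around the segment, relative to its ends, for all nearby parameters. By compactness, and after moving the segments inside their bands, we get a finite open cover $T=\bigcup T_i$ and disjoint segments $\gamma_i$. Cut off these null-homotopies in disjoint thin bands. This deforms $u$ so that it equals $y_0$ near $T_i\times\gamma_i$ for each $i$.

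Triangulate $T$ so that each simplex $\sigma$ lies in some $T_i$, and put
$$U_\sigma=U\setminus\bigcup_{\sigma\subset T_i}\gamma_i .$$
Each $U_\sigma$ is soft by Case A, and $U_\tau\subset U_\sigma$ when $\tau$ is a face of $\sigma$. By the extension property and induction on skeleta, there is a null-homotopy which is supported in $U_\sigma$ near each $\sigma\times[0,1]$.

\textbf{Case C: the sphere.} Repeat Case B with circles $|z|=r$ in place of segments. Now each $U_\sigma$ is a disjoint union of discs and annuli.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abs}]
Let $F=\C(z)$. We first show that $Y(F)$ is acyclic. Let $Y_e\subset Y(F)$ be the set of maps of degree at most $e$. For $e'>e$, let $T$ be the compact semialgebraic set of unit vectors of polynomials of degree at most $e'$ that represent points of $Y_e$. The fibres of $T\to Y_e$ are spheres of dimension greater than $2(e'-e)$. By the Vietoris--Begle theorem, this map is surjective on homology in any given degree once $e'$ is large.

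The polyhedron $T$ carries a family of holomorphic maps. Lemma \ref{soft} gives a null-homotopy of it. Lemma \ref{graft}, applied over $T\times[0,1]$, replaces this by a null-homotopy through holomorphic maps. So $T\to Y(F)$ is null-homotopic, and $Y(F)$ is acyclic.

Take for $Y$ a resolution of $\Sym^dX$. By Lemma \ref{sym}, every $(\Sym^dX)(F)$ is acyclic. By \eqref{gc}, $\cZ(X_F)^0$ is an acyclic topological abelian group. Hence it is weakly contractible.
\end{proof}

\section{Lawson homology for klt varieties}

In this section all varieties are quasi-projective. Let $f:X\to Y$ be projective. For locally closed $A\subset Y$, put
$$\cD_f(A)=\operatorname{Cone}\big(\cK(f^{-1}A)\to\cK(A)\big).$$
We say that $f$ is \emph{$c$-acyclic over $A_0$} if $\cD_f(A)$ is $c$-connected for all locally closed $A\subset A_0$. We omit $A_0$ when it is $Y$. We use three rules.
\begin{enumerate}
\item[(R1)] The property can be checked over the pieces of a stratification, by localization.
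\item[(R2)] Suppose that $g:X'\to X$ is $c$-acyclic over $f^{-1}A_0$. Then $f$ is $c$-acyclic over $A_0$ if and only if $fg$ is. This follows from the triangle $\cD_g\to\cD_{fg}\to\cD_f$.
\item[(R3)] It suffices to test sets $A$ of dimension at most one. To see this, apply Theorem \ref{crit}(b) to a projective closure, and include the cycles over the boundary in the cube.
\end{enumerate}

\begin{Th}\label{alg}
Let $f:X\to Y$ be a projective surjection between varieties of klt type, with rationally connected general fibre. Then $f$ is $c$-acyclic for every $c$.
\end{Th}

We first reduce to smooth morphisms. The strategy is that of Tian \cite{Ti} for Kato homology, which builds on \cite{dFKX}. Step 2 is a version of the construction of Koll\'ar components \cite{HX,Xu}.

We use the minimal model program \cite{BCHM,KM} and the following fact. Suppose that $(X,\Delta)$ is klt, $f_*\cO_X=\cO_Y$ and $-(K_X+\Delta)$ is $f$-ample; we then call $f$ a \emph{contraction of Fano type}. Then $Y$ is of klt type \cite{Am}, and the general fibre is rationally connected \cite{Zh}.

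\begin{Prop}\label{mmp}
Fix $c$. If all smooth projective morphisms with rationally connected fibres are $c$-acyclic, then so are all morphisms as in Theorem \ref{alg}.
\end{Prop}

\begin{proof}
We write acyclic for $c$-acyclic, and use induction on $n=\dim X$.

\textbf{Step 1.} \emph{A projective log resolution $X\to Y$ of a $\Q$-factorial klt $n$-fold is acyclic.}

Let $E=\sum E_j$ be the exceptional divisor. Over $Y$ we have $K_X+E\equiv\sum a_jE_j$ with all $a_j>0$. The $(K_X+E)$-program over $Y$ is also a program for the klt pair $(X,E-\epsilon\sum a_jE_j)$, so with scaling it terminates. It ends with $Y$, by the negativity lemma and $\Q$-factoriality. By (R2), it suffices to show that each contraction $\varphi:X'\to Z$ in the program, and each flipped contraction $\varphi^+$, is acyclic. We keep the notation $E$ for the transform on $X'$, so that $(X',E)$ is dlt.

For a component $D$ of $E$, the pair $(X',D+(1-\epsilon)(E-D))$ is plt, and its log canonical divisor is $\varphi$-antiample. Kawamata--Viehweg vanishing gives $R^1\varphi_*\cO(-D)=0$. Thus, by adjunction, $D\to\varphi(D)$ is a contraction of Fano type. It is acyclic by induction. Some component $D$ is negative on the contracted ray, and so contains the exceptional locus of $\varphi$. By (R1), $\varphi$ is acyclic.

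Suppose that $\varphi$ is small. Since $Y$ is $\Q$-factorial, $Z$ carries a divisor $-\sum c_jE_j$ which is ample over $Y$, with all $c_j>0$. Its pull-back is zero on the ray. Since one component of $E$ is negative on the ray, another component $D$ is positive on it. The transform $D^+$ contains the exceptional locus of $\varphi^+$. The map $D^+\to\varphi(D)$ is birational between varieties of klt type of dimension $n-1$. So it is acyclic, and by (R1) so is $\varphi^+$.

Passing to a common log resolution gives the following consequence.

$(*)$ For $\Q$-factorial klt $n$-folds projective over a base, acyclicity over a given subset depends only on the birational class over that base.

\textbf{Step 2.} \emph{Let $(X_1,\Delta)\to Y$ be a contraction of Fano type with $\dim X_1=n$, and let $\mu:X\to X_1$ be a projective resolution. Then $X\to Y$ is acyclic over every proper closed subset.}

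By Noetherian induction, it suffices to treat a dense open subset of each subvariety $V\subsetneq Y$. By $(*)$ we may change the resolution. After shrinking, we arrange that $Y$ is affine, $V$ is smooth, and $I_V\cO_X=\cO(-G)$ for a divisor $G$ whose components all dominate $V$. Write
$$K_X+\Delta_X=\mu^*(K_{X_1}+\Delta)\sim_\Q-H-E,$$
with $H$ ample, $E\ge0$ small, and $\Delta_X,E,G$ supported on a simple normal crossing divisor.

After perturbing $E$, there is a rational $\lambda>0$ such that $\Delta_X+E+\lambda G$ has exactly one component $S$ of coefficient $1$, and all other coefficients are smaller. Add a general small-coefficient member of the ample class $H-\lambda G$. We get a divisor $B$ with $K_X+B\sim_\Q0$ and $\mu_*B\ge0$, whose only log canonical place is $S$.

Apply \cite[Cor.~1.4.3]{BCHM} to the klt pair $(X_1,(1-t)\mu_*B+t\Delta)$, with $t>0$ small. It gives a $\Q$-factorial model $X_2\to X_1$ on which $S$ appears, with no other exceptional divisor. This model is of Fano type over $Y$. Run the $(-S)$-program over $Y$. Since $S$ is vertical, $-S$ is $\Q$-linearly equivalent to an effective divisor. So the program ends with a model $X_3$ of Fano type on which $-S$ is nef over $Y$. It does not contract $S$, because $S$ is positive on each contracted ray. The fibres of $X_3\to Y$ are connected, so nefness forces $S$ to be the whole preimage of $V$.

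The transform $B_3$ of $B$ is a plt boundary. Choose a klt boundary $\Gamma$ on $X_3$ with $-(K_{X_3}+\Gamma)$ ample. For small $t>0$, put $B'=(1-t)B_3+t\Gamma+\delta S$, where $\delta>0$ makes the coefficient of $S$ equal to $1$. Then $(X_3,B')$ is plt and $-(K_{X_3}+B')$ is ample. Thus $S\to V$ is a contraction of Fano type, and it is acyclic by induction. By $(*)$, $X\to Y$ is acyclic over $V$.

\textbf{Step 3.} Taking $X_1=Y$ in Step 2 shows that projective resolutions of $n$-folds of klt type are acyclic. By (R2), we may therefore assume in the proposition that $X$ is smooth and $\dim Y<n$. Over a dense open subset of $Y$, the map $f$ is acyclic by hypothesis. Let $A_0$ be the complement.

By \cite[Cor.~1.3.3]{BCHM}, $X$ is birational over $Y$ to a Mori fibre space $X_1\to Z$. The map $Z\to Y$ is acyclic by induction. By Step 2, a resolution of $X_1$ is acyclic over the preimage of $A_0$ in $Z$. Conclude by (R2), $(*)$ and (R1).
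\end{proof}

The remaining argument uses Weil restriction to pass from an arbitrary base curve to $\PP^1$. Weil restriction is also used in \cite{TX}.

\begin{proof}[Proof of Theorem \ref{alg}]
Let $g:M\to C$ be a projective morphism to a smooth projective curve, with smooth rationally connected generic fibre $V$. By \cite{GHS}, $V$ has a rational point. Put $\cD_g^v=\operatorname{Cone}(\cK^v(M)\to\cK^v(C))$. Proposition \ref{tri} identifies the cone of $\cK^v\to\cK$ with $(L/L^v)[3]$, both for $M$ and for $C$. Hence
\begin{equation}\label{shift}
H_{i+4}\operatorname{Cone}\big(\cD_g^v\to\cD_g(C)\big)\cong\pi_i\,\cZ(V)^0\qquad\text{for all }i ,
\end{equation}
where the right side is zero for $i<0$.

We use induction on $c$, for all dimensions at once. The case $c=-1$ is trivial. Assume the theorem for $c$. We claim that
\begin{equation}\label{van}
\pi_i\,\cZ(V)^0=0\qquad\text{for }i+4\le c+1,
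\end{equation}
for every smooth projective rationally connected $V$ over every $F=\C(C)$.

\textbf{Case 1: $C=\PP^1$.} Take $M$ smooth. It is rationally connected by \cite{GHS}, so $\cD_g(C)\simeq0$ by Theorem \ref{abs}. The induction hypothesis and Theorem \ref{crit}(a) show that $\cD^v_g$ is $c$-connected. Now \eqref{shift} gives \eqref{van}.

\textbf{Case 2: $C$ arbitrary.} Write $F$ as a finite extension of $F_0=\C(z)$. Let $V_d$ be the Weil restriction to $F_0$ of a resolution of $\Sym^dV$. It is smooth, projective and rationally connected.

The Hurewicz map of a topological abelian group has a natural retraction. So \eqref{gc} and Lemma \ref{sym} show that $\pi_i\cZ(V)^0$ is generated by the images of the reduced homology groups $\tilde H_i(V_d(F_0))$. These maps factor through $\pi_i\cZ(V_d)^0$, by means of the continuous homomorphisms
$$\cZ(V_d)\to\cZ((V_d)_F)\to\cZ(\Sym^dV)\to\cZ(V).$$
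Thus \eqref{van} follows from Case 1.

Now suppose that $g$ is smooth over $C\setminus B$, with $B$ finite. By Theorems \ref{abs} and \ref{crit}(a), the map $\cD_g(B)\to\cD^v_g$ is a quasi-isomorphism. The cone in \eqref{shift} is therefore $\cD_g(C\setminus B)$, and it is $(c+1)$-connected by \eqref{van}. Theorem \ref{abs}, (R1) and (R3) now show that every smooth projective morphism with rationally connected fibres is $(c+1)$-acyclic. Proposition \ref{mmp} gives the theorem for $c+1$.
\end{proof}

\section{The proofs of the main theorems}

Let $f:X\to Y$ induce an isomorphism on $\cK_*$. By \eqref{les},
$$L_1H_k(X)_{hom}=\operatorname{coker}\big(H_{k+1}(X)\to\cK_{k+1}(X)\big),$$
and likewise for $Y$. Comparing the two cokernels gives the exact sequence of Theorem \ref{B}. So in that theorem only the assertion about $\cK_*$ needs proof.

\begin{proof}[Proof of Theorem \ref{A}]
\textbf{Case A: $p\in\{0,1,n-1,n\}$.} The groups vanish for $p=0$ and $p=n$. Let $\sigma:\tilde X\to X$ be a blowup with smooth connected centre of codimension at least two, and let $D$ be its exceptional divisor. It is surjective on singular homology. By Theorem \ref{blow} and the exact sequence above, it is bijective on $L_1H_k(-)_{hom}$.

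For divisors, $\cZ_{n-1}(\tilde X)=\sigma^*\cZ_{n-1}(X)\oplus\Z D$ as topological groups. The kernel of $\sigma_*$ on $H_k$ is $\Z[D]$ for $k=2n-2$ and zero for larger $k$. So $\sigma_*$ is also bijective on $L_{n-1}H_k(-)_{hom}$.

Let $X\to Y$ be any modification of compact manifolds. By Hironaka's Chow lemma \cite{Hi} and principalization, there are maps $X_1\to Y_1\to X\to Y$ such that $Y_1\to Y$ and $X_1\to X$ are composites of smooth blowups. A functor that inverts these two composites inverts $X\to Y$. Now resolve the graph of the given bimeromorphic map. The same argument shows that $\cK_*$ is a bimeromorphic invariant of manifolds.

\textbf{Case B: $2\le p\le n-2$.} Put $m=n-p\ge2$. Let $T$ be a very general complex torus of dimension $p$, so that its proper analytic subsets are finite. Choose $\rho:\pi_1T\to(S^1)^m$ with dense image. For a smooth projective toric $m$-fold $S$, form the flat bundle
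$$X_S=(\C^p\times S)/\pi_1T\longrightarrow T .$$
Its total space is a compact K\"ahler manifold.

Let $V\subset X_S$ be an irreducible subvariety of dimension $p$ that does not lie in a fibre. Off a finite subset of $T$, it is an unramified cover, of some degree $d$, with values in a single torus orbit $O\subset S$. Suppose that $O$ has a nontrivial character $\chi$. The norm of $\chi|_V$ extends by Hartogs' theorem to a nonzero section of the unitary flat line bundle with monodromy $(\chi\circ\rho)^{d}$. This is impossible, since the monodromy is nontrivial. So $V$ is one of the $e(S)$ disjoint sections given by the torus-fixed points of $S$.

The multiplicities of these sections are locally constant on $\cZ_p(X_S)$. Since $\rho$ deforms to the trivial representation, $X_S$ is homeomorphic to $T\times S$, and the sections all have class $[T]$. Algebraic and homological equivalence agree on $S$. Hence they agree for sums of cycles in fibres. It follows that
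$$L_pH_{2p}(X_S)_{hom}\cong\Z^{e(S)-1}.$$
For $S=\PP^m$ the rank is $m$. For the blowup of $\PP^m$ at a fixed point it is $2m-1\ne m$. The second manifold $X_S$ is a blowup of the first.
\end{proof}

To pass from Theorem \ref{alg} to complex spaces, we make a map algebraic along one curve at a time.

\begin{Lemma}\label{approx}
Let $g:M\to Y$ be a projective surjection from a connected compact complex manifold. Assume one of the following.
\begin{enumerate}
\item[\rm(i)] $Y$ is a manifold, and the general fibre is rationally connected.
\item[\rm(ii)] $Y$ is normal and $g$ is bimeromorphic. There is a simple normal crossing $\Q$-divisor $B=\sum b_iB_i$, with all $b_i<1$ and with $B_i$ exceptional when $b_i<0$, such that $-(K_M+B)$ is $g$-ample.
\end{enumerate}
Let $C\subset Y$ be a point or an irreducible curve, with function field $F$. Then the reduced generic fibre of $g^{-1}C\to C$ is isomorphic to the reduced fibre of a morphism as in Theorem \ref{alg}, over a point with residue field $F$.
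\end{Lemma}

\begin{proof}
\textbf{Step 1: completion.} The infinitesimal neighbourhoods $C_m$ of $C$, and their preimages in $M$, are projective schemes. Take a dense affine open $C^\circ\subset C$ and put $A=\varprojlim\cO(C^\circ_m)$. This is a quotient of a power series ring over a complex polynomial ring, so it is excellent \cite{Va}. Its completions at maximal ideals are the rings $\hat\cO_{Y,y}$, $y\in C^\circ$.

Grothendieck's existence theorem gives a projective $A$-scheme, with divisors $B_i$ in case (ii). Over $\hat\cO_{Y,y}$ it agrees with the base change of the projective $\cO_{Y,y}$-scheme defined by $g$. Let $\Lambda$ be the completed local ring of $A$ at the generic point of $C$, and let $N$ be the base change to $\Lambda$.

The maps $\cO_{Y,y}\to\hat\cO_{Y,y}\leftarrow A_y\to\Lambda$ are regular, and the first two are faithfully flat. Hence $\Lambda$ is a normal domain, regular in case (i), and $N$ is regular. The generic fibre of $N$ over $\Lambda$ agrees, after extensions of fields, with a very general fibre of $g$. In case (ii), the divisor $B$ on $N$ still has simple normal crossings and exceptional negative part.

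By Cohen's theorem, $\Lambda$ is finite over a $\C$-subalgebra $R=F[[u_1,\dots,u_r]]$, with $R=\Lambda$ in case (i). Let $\mathfrak m$ be the maximal ideal of $R$, and embed $N$ in a projective space over $R$.

\textbf{Step 2: approximation.} Choose generators and first syzygies for the homogeneous ideals of $N$ and of the $B_i$, and expressions for the inclusions $I_N\subset I_{B_i}$. If $B$ has negative components on $N$, choose $a_1,a_2\in R$ which vanish on them and form part of a system of parameters. Express these two elements in terms of the generators as well.

Let $A_0\subset R$ be a finitely generated $F[u]$-algebra containing all the coefficients. The same equations define a scheme over $A_0$. There is a nonzero $a\in A_0$ such that its fibres over $a\ne0$ are smooth and rationally connected in case (i), and finite and nonempty in case (ii).

Let $R^h$ be the henselization of $F[u]$ at the origin. By Artin approximation \cite{Ar}, for each $k$ there is an $F[u]$-algebra map $A_0\to R^h$ congruent to the inclusion modulo $\mathfrak m^k$. For large $k$, the image of $a$ is nonzero, and the images of $a_1,a_2$ are still part of a system of parameters. Let $N'$ and $B'_i$ be the resulting schemes.

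We use the following theorem \cite[Thm.~3.2]{CdJ}. Let $E_2\to E_1\to E_0$ be an exact sequence of finite modules over a Noetherian ring, and let $I$ be an ideal in the Jacobson radical. Then any complex congruent to it modulo a high enough power of $I$ has a cokernel with the same $I$-adic associated graded module.

It follows that, for large $k$, the local rings of $N'$ and $N$ along the closed fibre have the same dimensions. They also have the same tangent spaces. The same holds for $B'_i$ and $B_i$. So $N'$ is regular and $B'=\sum b_iB'_i$ is a simple normal crossing divisor. Since its closed fibre is connected, $N'$ is irreducible.

\textbf{Step 3: spreading out.} Spread $N'\to\operatorname{Spec}R^h$ out to a projective surjection $M'\to Y''$ of smooth complex varieties. The closed point of $\operatorname{Spec}R^h$ gives a point of $Y''$ with residue field $F$ and the required fibre. In case (i) we are done.

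In case (ii), let $g':M'\to Y'$ be the Stein factorization. It is birational, and the negative part of $B'$ is exceptional. The given fibre is geometrically connected, so it is the fibre over a point of $Y'$ with residue field $F$.

The restrictions of $\Omega^1_{M/\C}$ and $\cO(B_i)$ to the reduced fibre are determined by its first infinitesimal neighbourhood, together with the traces of the $B_i$ on it. These data are the same for $M$ and $M'$. Thus $-(K_{M'}+B')$ is ample on the fibre, and hence $g'$-ample after shrinking $Y'$ to an affine neighbourhood. For a general effective $H\sim_\Q-(K_{M'}+B')$ with small coefficients, the pair $(Y',g'_*(B'+H))$ is klt.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $g$ be as in Lemma \ref{approx}, and let $W\subset Y$ have dimension at most one. By that lemma and Theorem \ref{alg}, $g^{-1}W\to W$ is $c$-acyclic, for every $c$, over each point and over a dense open subset of each curve. By (R1) and Theorem \ref{D}, $g$ induces an isomorphism on $\cK_*$.

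Let $(Y,\Delta)$ be a compact klt pair. Take a log resolution $g:M\to Y$ which is a composite of blowups. There is an effective exceptional divisor $E$ with $-E$ $g$-ample. For small $\epsilon>0$, the divisor $B$ defined by $K_M+B=g^*(K_Y+\Delta)+\epsilon E$ satisfies (ii). Hence $\cK_*(M)\cong\cK_*(Y)$. By the proof of Theorem \ref{A}, the same holds for every resolution.

Now let $f:X\to Y$ be as in the theorem. Choose resolutions $\tilde X$ and $\tilde Y$ such that $f$ lifts to a holomorphic map $\tilde f:\tilde X\to\tilde Y$, which is projective if $f$ is. Then $\tilde f$ is a modification of manifolds or satisfies (i). In both cases it induces an isomorphism on $\cK_*$. Hence so does $f$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C1} and \ref{C2}]
For the first, apply Theorem \ref{B} to a common resolution. The left-hand term of its exact sequence is finitely generated. It is finite when the target has quotient singularities, because the resolution is then surjective on rational homology by Poincar\'e duality. For the second, take $Y$ to be a point and use \eqref{les}. Klt Fano varieties are rationally connected by \cite{Zh}.
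\end{proof}

\begin{thebibliography}{AKMW}\small
\bibitem[AKMW]{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W\l odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).
\bibitem[Al]{Al} F. Almgren, \emph{The homotopy groups of the integral cycle groups}, Topology 1 (1962).
\bibitem[Am]{Am} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).
\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Ba]{Ba} D. Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975.
\bibitem[BM]{BM} D. Barlet, J. Magn\'usson, \emph{Complex Analytic Cycles I}, Springer, 2019.
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
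\bibitem[Cl]{Cl} H. Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ. Math. IH\'ES 58 (1983).
\bibitem[CdJ]{CdJ} B. Conrad, A. J. de Jong, \emph{Approximation of versal deformations}, J. Algebra 255 (2002).
\bibitem[Db]{Db} O. Debarre, \emph{Higher-Dimensional Algebraic Geometry}, Springer, 2001.
\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[DT]{DT} A. Dold, R. Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. 67 (1958).
\bibitem[Do]{Do} S. Donaldson, \emph{The approximation of instantons}, Geom. Funct. Anal. 3 (1993).
\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge, 1998.
\bibitem[dFKX]{dFKX} T. de Fernex, J. Koll\'ar, C. Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. 74 (2017).
\bibitem[F]{F} E. Friedlander, \emph{Algebraic cycles, Chow varieties, and Lawson homology}, Compos. Math. 77 (1991).
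\bibitem[FG]{FG} E. Friedlander, O. Gabber, \emph{Cycle spaces and intersection theory}, in Topological Methods in Modern Mathematics, Publish or Perish, 1993.
\bibitem[FM]{FM} E. Friedlander, B. Mazur, \emph{Filtrations on the homology of algebraic varieties}, Mem. Amer. Math. Soc. 110 (1994), no. 529.
\bibitem[FW]{FW} E. Friedlander, M. Walker, \emph{Rational isomorphisms between $K$-theories and cohomology theories}, Invent. Math. 154 (2003).
\bibitem[Ga]{Ga} D. Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. 191 (2013).
\bibitem[Go]{Go} A. Gournay, \emph{A Runge approximation theorem for pseudo-holomorphic maps}, Geom. Funct. Anal. 22 (2012).
\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).
\bibitem[Gr]{Gr} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969).
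\bibitem[Hi]{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).
\bibitem[HX]{HX} A. Hogadi, C. Xu, \emph{Degenerations of rationally connected varieties}, Trans. Amer. Math. Soc. 361 (2009).
\bibitem[Hu]{Hu} W. Hu, \emph{Birational invariants defined by Lawson homology}, arXiv:math/0511722.
\bibitem[HL]{HL} W. Hu, L. Li, \emph{Lawson homology, morphic cohomology and Chow motives}, arXiv:0711.0383.
\bibitem[HW1]{HW1} W. Hu, P. Wu, \emph{One-cycles on rationally connected varieties}, arXiv:2612.01264.
\bibitem[HW2]{HW2} W. Hu, P. Wu, \emph{The integral Lawson cycle map for one-cycles on rational connected varieties}, arXiv:2612.14622.
\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.
\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge, 1998.
\bibitem[La]{La} H. B. Lawson, \emph{Algebraic cycles and homotopy theory}, Ann. of Math. 129 (1989).
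\bibitem[LF1]{LF1} P. Lima-Filho, \emph{Lawson homology for quasiprojective varieties}, Compos. Math. 84 (1992).
\bibitem[LF2]{LF2} P. Lima-Filho, \emph{On the generalized cycle map}, J. Differential Geom. 38 (1993).
\bibitem[Ma]{Ma} A. Mattuck, \emph{The field of multisymmetric functions}, Proc. Amer. Math. Soc. 19 (1968).
\bibitem[Ti]{Ti} Z. Tian, \emph{Zero cycles on rationally connected varieties over Laurent fields}, arXiv:2010.04996.
\bibitem[TX]{TX} Z. Tian, Z. Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, arXiv:2612.03876.
\bibitem[Va]{Va} P. Valabrega, \emph{On the excellent property for power series rings over polynomial rings}, J. Math. Kyoto Univ. 15 (1975).
\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976).
\bibitem[Xu]{Xu} C. Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. 150 (2014).
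\bibitem[Zh]{Zh} Q. Zhang, \emph{Rational connectedness of log $\Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006).
\end{thebibliography}

\end{document}
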